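# The semi-infinite Shapiro lemma without resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Voronov's semi-infinite Shapiro lemma. Both sides are computed by one explicit double complex. The only inputs are the Poincaré–Birkhoff–Witt (PBW) theorem, the acyclicity of free modules, and a textbook lemma on finite double complexes. The structure of the semiregular bimodule is derived from its definition by one commutator calculation.

## 1. Introduction

We prove the following theorem. The definitions are recalled in §2.

**Theorem.** *Let $\mathfrak g$ be a $\mathbb Z$-graded complex Lie algebra with finite-dimensional components, and let $\mathfrak h$ be a graded subalgebra. Suppose each is given a semi-infinite structure. For every graded $\mathfrak h$-module $M$ whose grading is bounded above, there is a canonical isomorphism, natural in $M$,*
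$$H^{\infty/2+\bullet}(\mathfrak g,\ \text{S-ind}_{\mathfrak h}^{\mathfrak g}M)\ \cong\ H^{\infty/2+\bullet}(\mathfrak h,M).$$

This contains Voronov's theorem [V2, Theorem 1.4]. He assumes in addition that $\mathfrak h_0=\mathfrak g_0$, that the structure on $\mathfrak h$ is restricted from $\mathfrak g$, and that $M$ is $\mathfrak h_0$-semisimple with finite-dimensional components.

**Previous work.** The simplest earlier proof I know for a general subalgebra is Voronov's own. It rests on the theory of two-sided resolutions and derived functors developed in [V1]. It also needs two descriptions of the semiregular bimodule $US$, each obtained from a semi-infinite Hochschild–Serre spectral sequence [V2, Propositions 1.2 and 1.3].

Soergel [So] constructs this bimodule directly when $\mathfrak g$ is generated by $\mathfrak g_{-1},\mathfrak g_0,\mathfrak g_1$. Arakawa [A, §2] records cohomology computations corresponding to Lemmas 2 and 3 below, but quotes both the structure of $US$ and Voronov's vanishing theorem. Arkhipov [Ar], Sevostyanov [Se] and Positselski [P] develop semi-infinite homological algebra in more general associative settings. The Shapiro lemma in [D, Proposition 5.1] concerns compact open subalgebras of Tate Lie algebras.

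**What is new.** The proof below takes only definitions from these papers. It makes two simplifications.

1. *No resolutions are used.* One double complex, finite in each graded component, replaces them. This removes the existence theorem for semijective resolutions and their comparison with the standard complex. It also removes all arguments about $K$-injective and $K$-projective complexes, and the universal property of S-ind.
2. *No spectral sequences are used.* Both descriptions of $US$ follow together from the calculation (6), for arbitrary $\mathfrak g$.

The statements of the three lemmas are essentially due to Voronov. The splitting $d=d_++d_-$ is standard (compare [FGZ]). Evaluation at $1$ is used similarly in [Se], and finiteness in each graded component is used in [A]. The last step is modelled on the classical proof that Tor is balanced [W, §2.7].

## 2. Definitions

We call the grading of Lie algebras and modules *weight*, and reserve *degree* for complexes. A module is *bounded* if it is the direct sum of its weight spaces and these vanish in large positive weight. Duals $V^*$ are graded duals.

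### The standard complex

Let $\mathfrak a$ be a graded Lie algebra with finite-dimensional components. Put $\mathfrak a_+=\bigoplus_{n>0}\mathfrak a_n$ and $\mathfrak a_-=\bigoplus_{n\le0}\mathfrak a_n$, and write $z=z_++z_-$ accordingly. Let $e_i$ be a homogeneous basis, with dual basis $e_i^*$. The exterior algebra
$$F_{\mathfrak a}=\Lambda(\mathfrak a_+^*\oplus\mathfrak a_-)$$
has weights $\le0$ and finite-dimensional weight spaces. Give $\mathfrak a_+^*$ degree $1$ and $\mathfrak a_-$ degree $-1$. Define operators on $F_{\mathfrak a}$ by
$$c^i=e_i^*\wedge,\quad b_i=\partial/\partial e_i^*\quad(e_i\in\mathfrak a_+);\qquad c^i=\partial/\partial e_i,\quad b_i=e_i\wedge\quad(e_i\in\mathfrak a_-).$$

Let $\beta$ be a linear form on $\mathfrak a$ that vanishes on $[\mathfrak a_-,\mathfrak a_-]$ and on $\mathfrak a_n$ for $n\ne0$. Let $L_\beta$ be the corresponding one-dimensional $\mathfrak a_-$-module. For a bounded $\mathfrak a$-module $X$, put $C(\mathfrak a,X)=F_{\mathfrak a}\otimes X$ and
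$$d=\sum_i c^i\otimes(e_i+\beta(e_i))-\frac12\sum_{i,j,k}e_k^*([e_i,e_j])\,{:}c^ic^jb_k{:}\otimes1.$$
Here ${:}c^ic^jb_k{:}$ means $c^ic^jb_k$ if $e_k\in\mathfrak a_+$, and $b_kc^ic^j$ if $e_k\in\mathfrak a_-$. The sums are finite on each vector.

The form $\beta$ is a *semi-infinite structure* if $d^2=0$ for all $X$. This is what the central-extension condition in [V2, §1.2] ensures. The cohomology of $d$ is then $H^{\infty/2+\bullet}(\mathfrak a,X)$.

This is Feigin's complex [F] in its usual operator form. In [V2, §1.3] it is written $\operatorname{Hom}(\Lambda^{\infty/2+\bullet}\mathfrak a,X)$, where $\Lambda^{\infty/2+\bullet}\mathfrak a=F_{\mathfrak a}^*$ and maps are required to vanish in large weight. We understand the normal ordering there in the standard sense just given.

Set $C^{p,-q}=\Lambda^p\mathfrak a_+^*\otimes\Lambda^q\mathfrak a_-\otimes X$. Since $\mathfrak a_\pm$ are subalgebras, there are no cubic terms with $(e_i,e_j;e_k)$ of type $(+,+;-)$ or $(-,-;+)$. Hence $C(\mathfrak a,X)$ is a double complex, with $d=d_++d_-$ as follows.

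- The linear terms with $e_i\in\mathfrak a_+$ and the cubic terms of types $(+,+;+)$ and $(\pm,\mp;-)$ raise $p$. Their sum $d_+$ is the Chevalley–Eilenberg cochain differential of $\mathfrak a_+$ with coefficients in $\Lambda^q(\mathfrak a/\mathfrak a_+)\otimes X$.
- The other terms lower $q$. Their sum $d_-$ is, up to sign, the chain differential of $\mathfrak a_-$ with coefficients in $\Lambda^p(\mathfrak a/\mathfrak a_-)^*\otimes X\otimes L_\beta$.

We need the usual trace identity for a semi-infinite structure:
$$\beta([y,x])=\sum_{e_i\in\mathfrak a_+}e_i^*\big([[y,e_i]_-,x]\big)\qquad(y\in\mathfrak a_-,\ x\in\mathfrak a_+).\tag{1}$$
To check it, regard $y$ as an element of $C^{0,-1}(\mathfrak a,\mathbb C)$. Then $d_+d_-y=0$, so $d_-d_+y=0$. Since $d_+y=-\sum_{e_i\in\mathfrak a_+}e_i^*\otimes[y,e_i]_-$, the equation $(d_-d_+y)(x)=0$ is (1).

### Semi-infinite induction

The *semi-invariants* of $X$ are the image of the natural map $X^{\mathfrak a_+}\to(X\otimes L_\beta)_{\mathfrak a_-}$.

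From now on $\beta$ is the structure on $\mathfrak g$. Write $\mathfrak n=\mathfrak g_+$ and $\mathfrak b=\mathfrak g_-$, and let $U,N,B$ be the enveloping algebras of $\mathfrak g,\mathfrak n,\mathfrak b$. By PBW, $U=N\otimes B$.

Let $E$ be the space of linear maps $U\to U$ that vanish in large weight. It carries three commuting actions of $\mathfrak g$:
$$(z*f)(u)=zf(u)+f(uz),\qquad(zf)(u)=-f(zu),\qquad(fz)(u)=f(u)z.$$
Voronov's bimodule $S=US$ is the space of opposite semi-invariants for the first action [V2, §1.4]. That is,
$$S=I/(I\cap\mathfrak n*E),\qquad I=\{f\in E: y*f=\beta(y)f\text{ for all }y\in\mathfrak b\}.$$
The other two actions make $S$ a $U$-bimodule.

Finally, $\text{S-ind}_{\mathfrak h}^{\mathfrak g}M$ is the space of $\mathfrak h$-semi-invariants of $S\otimes M$ for the action
$$h(s\otimes m)=-sh\otimes m+s\otimes hm.$$
It is a $\mathfrak g$-module through the left action on $S$.

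## 3. Two classical facts

**(A) Free and cofree modules are acyclic.** If $P$ is a free $U(\mathfrak k)$-module and $V$ is any $\mathfrak k$-module, then $P\otimes V$ is free. Indeed, for $P=U(\mathfrak k)$ the map $u\otimes v\mapsto u\cdot(1\otimes v)$ is the identity on the associated graded of the PBW filtration. Hence $H_q(\mathfrak k,P\otimes V)=0$ for $q>0$ [W, §7.7].

Dually, let $\mathfrak k\subset\mathfrak n$ be a graded subalgebra acting on $N^*$ through left or right multiplication on $N$. Let $V$ be a bounded $\mathfrak k$-module. Then the cochain complex $\Lambda\mathfrak k^*\otimes N^*\otimes V$ is exact in positive degrees. For $\mathfrak k=\mathfrak n$, evaluation at $1\in N$ is an isomorphism $(N^*\otimes V)^{\mathfrak n}\to V$.

To see this, note that $V$ is the union of its finite-dimensional graded submodules, so we may assume $\dim V<\infty$. The assertions are then the graded duals of $H_{>0}(\mathfrak k,N\otimes V^*)=0$ and $(N\otimes V^*)_{\mathfrak n}=V^*$. The vanishing holds because $N$ is free over $U(\mathfrak k)$ by PBW.

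**(B) Double complexes.** Let $(K^{\bullet,\bullet},d',d'')$ be a double complex of graded vector spaces with only finitely many nonzero terms in each weight. If the $d'$-cohomology is concentrated in degree $0$, then canonically
$$H^\bullet(\operatorname{Tot}K)\cong H^\bullet\big(H^0(K,d'),d''\big).$$
Indeed, the natural maps
$$K\ \longleftarrow\ K^{<0,\bullet}\oplus\ker(d'|_{K^{0,\bullet}})\ \longrightarrow\ H^0(K,d')$$
are quasi-isomorphisms for $d'$. In each weight their cones are finite double complexes with exact rows, and so have exact total complexes [W, Lemma 2.7.3].

## 4. The bimodule

Make $N^*$ a right $N$-module by $(\phi x)(n)=-\phi(nx)$ for $x\in\mathfrak n$. Restricting maps from $U$ to $N$ gives a map $E\to N^*\otimes U$. It commutes with the $*$-action of $\mathfrak n$, which on the target is
$$x*(\phi\otimes u)=\phi\otimes xu-\phi x\otimes u.$$
It therefore induces a map of right $U$-modules $\rho:S\to N^*\otimes_NU$.

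Let $T=\{f\in I:f(U)\subset B\}$. This is a $(U,B)$-subbimodule of $I$.

**Lemma 1.** *Restriction identifies $T$ with $N^*\otimes B$, and both maps*
$$T\longrightarrow S\xrightarrow{\ \rho\ }N^*\otimes_NU$$
*are bijective.*

*Proof.* Let $W$ be a finite-dimensional $\mathfrak b$-module. The operators $\beta(y)-y$ make $W\otimes U$ a right $B$-module. Since $U=N\otimes B$, every linear map $N\to W\otimes U$ extends uniquely to a map $g:U\to W\otimes U$ satisfying
$$g(uy)=(\beta(y)-y)\,g(u)\qquad(u\in U,\ y\in\mathfrak b).\tag{2}$$
If the original map vanishes in large weight, so does $g$, because $B$ has weights $\le0$.

For $W=\mathbb C$, equation (2) defines $I$. Thus restriction gives $I\cong N^*\otimes U$ and $T\cong N^*\otimes B$. The composite $T\to N^*\otimes_NU$ is therefore bijective by PBW. It remains to prove that $\rho$ is injective.

Suppose $f\in I$ represents an element of $\ker\rho$. Then
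$$f|_N=\sum_i e_i*\gamma_i,\qquad\gamma_i\in N^*\otimes U,$$
where $e_i$ runs over the basis of $\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$ for some $r$. These $e_i$ form a basis of the $\mathfrak b$-module $W=\mathfrak g_{\le r}/\mathfrak b$. Extend $\sum e_i\otimes\gamma_i$ by (2) to $\sum e_i\otimes g_i$, with $g_i\in E$, and put
$$f'=\sum_i e_i*g_i\ \in\ \mathfrak n*E.\tag{3}$$

We claim that $f'\in I$. For $y\in\mathfrak b$ write $\bar y=y-\beta(y)$. Equation (2) says that
$$\sum_i e_i\otimes\bar y*g_i=-\sum_j[y,e_j]_+\otimes g_j,\tag{4}$$
or, in components,
$$y*g_i=\beta(y)g_i-\sum_j e_i^*([y,e_j])\,g_j.\tag{5}$$
Using (4), and then (5) with $[y,e_i]_-$ in place of $y$, we obtain
$$\begin{aligned}
\bar y*f'&=\sum_i\big([y,e_i]*g_i+e_i*(\bar y*g_i)\big)=\sum_i[y,e_i]_-*g_i\\
&=\sum_j\Big(\beta([y,e_j])-\sum_i e_i^*\big([[y,e_i]_-,e_j]\big)\Big)g_j=0.
\end{aligned}\tag{6}$$
The last equality is (1). The $e_i$ of weight $>r$ contribute nothing to (1) here, since $[\mathfrak b,e_j]\subset\mathfrak g_{\le r}$.

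So $f$ and $f'$ both lie in $I$ and agree on $N$. Hence $f=f'$, which represents $0$ in $S$ by (3). ∎

In particular, $S\cong N^*\otimes B$ has weights $\le0$. Both actions respect this grading, as one sees on $T$ for the left action and on $N^*\otimes_NU$ for the right action. It follows that $\text{S-ind}_{\mathfrak h}^{\mathfrak g}M$ is bounded.

## 5. Proof of the theorem

We compute the cohomology on each side of $S$ and then combine the results.

**Lemma 2.** *For the left action, $H^{\infty/2+\bullet}(\mathfrak g,S)$ is canonically $\mathbb C$, in degree $0$. The induced right action of $\mathfrak g$ is trivial.*

*Proof.* Identify $S$ with $T$ and define $\operatorname{ev}:T\to B$ by $\operatorname{ev}(f)=f(1)$. For $y\in\mathfrak b$, equation (2) gives
$$\operatorname{ev}\big((y+\beta(y))f\big)=-f(y)+\beta(y)f(1)=y\,f(1).$$
So $\operatorname{ev}:T\otimes L_\beta\to B$ is a map of $B$-bimodules.

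As a left $\mathfrak n$-module, $T=N^*\otimes B$ with trivial action on $B$. By (A), the $d_+$-cohomology of $C(\mathfrak g,T)$ is concentrated in degree $0$, and $\operatorname{ev}$ identifies it with $\Lambda\mathfrak b\otimes B$. By the previous paragraph, $d_-$ becomes the chain differential of $\mathfrak b$ with coefficients in $B$. Now (B) gives
$$H^{\infty/2+\bullet}(\mathfrak g,S)\cong H_{-\bullet}(\mathfrak b,B)=B/\mathfrak bB=\mathbb C$$
as right $\mathfrak b$-modules. Thus $\mathfrak b$ acts trivially. So does $\mathfrak n$, since it raises weights. ∎

**Lemma 3.** *The cohomology $H^{\infty/2+\bullet}(\mathfrak h,S\otimes M)$ is concentrated in degree $0$, where it is canonically the $\mathfrak g$-module $\text{S-ind}_{\mathfrak h}^{\mathfrak g}M$.*

*Proof.* Put $C=C(\mathfrak h,S\otimes M)$ and identify the right module $S$ with $N^*\otimes_NU$. It is free over $B$, hence over $U(\mathfrak h_-)$. By (A), the $d_-$-cohomology of $C$ is concentrated in degree $0$.

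For $d_+$, let $S^{(k)}\subset S$ be the image of $N^*\otimes U^{(k)}$, where $U^{(k)}$ is the PBW filtration. For $x\in\mathfrak n$ we have
$$(\phi\otimes u)x=\phi x\otimes u+\phi\otimes[u,x].$$
So the $S^{(k)}$ are $\mathfrak n$-submodules, and PBW gives isomorphisms of $\mathfrak n$-modules
$$S^{(k)}/S^{(k-1)}\cong N^*\otimes\operatorname{Sym}^k(\mathfrak g/\mathfrak n).$$
Let $V=\Lambda^q(\mathfrak h/\mathfrak h_+)\otimes M$. By (A) and induction on $k$, the cochain complex $\Lambda\mathfrak h_+^*\otimes S^{(k)}\otimes V$ is exact in positive degrees. So is the union over $k$. Thus the $d_+$-cohomology of $C$ is also concentrated in degree $0$.

Applying (B) in both directions, we find that the inclusion and projection
$$Z:=\ker(d_+|_{C^{0,\bullet}})\ \longrightarrow\ C\ \longrightarrow\ Q:=C^{\bullet,0}/d_-C^{\bullet,-1}$$
are quasi-isomorphisms. The complex $Z$ lies in degrees $\le0$, and $Q$ lies in degrees $\ge0$. So $H^n(C)=0$ for $n\ne0$, and the natural map $Z^0\to Q^0$ factors as
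$$Z^0\twoheadrightarrow H^0(C)\hookrightarrow Q^0.$$
Here $Z^0$ is the space of $\mathfrak h_+$-invariants of $S\otimes M$, and $Q^0$ is its space of twisted $\mathfrak h_-$-coinvariants. Hence $H^0(C)$ is the space of semi-invariants. All these maps commute with the left action of $\mathfrak g$. ∎

*Proof of the Theorem.* Consider
$$K^{i,j}=F_{\mathfrak g}^i\otimes F_{\mathfrak h}^j\otimes S\otimes M.$$
It carries the differential $d_{\mathfrak g}$ of $C(\mathfrak g,S)$ and the differential $d_{\mathfrak h}$ of $C(\mathfrak h,S\otimes M)$. They commute because $S$ is a bimodule. With the usual sign, $K$ is therefore a double complex.

Suppose $M$ has weights $\le m$. The part of $K$ of weight $w$ involves only the part of $F_{\mathfrak g}\otimes F_{\mathfrak h}$ of weights $\ge w-m$, which is finite-dimensional. So $K$ has finitely many nonzero terms in each weight.

By Lemma 3, the $d_{\mathfrak h}$-cohomology of $K$ is concentrated in $j=0$, where it is the complex $C(\mathfrak g,\text{S-ind}_{\mathfrak h}^{\mathfrak g}M)$. By Lemma 2, the $d_{\mathfrak g}$-cohomology is concentrated in $i=0$, where it is the complex $C(\mathfrak h,\mathbb C\otimes M)=C(\mathfrak h,M)$. Applying (B) in both directions gives
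$$H^{\infty/2+\bullet}(\mathfrak g,\text{S-ind}_{\mathfrak h}^{\mathfrak g}M)\ \cong\ H^\bullet(\operatorname{Tot}K)\ \cong\ H^{\infty/2+\bullet}(\mathfrak h,M).$$
These isomorphisms are induced by inclusions, projections and evaluation at $1$. They involve no choices and are natural in $M$. ∎
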